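\documentclass[a4paper,UKenglish]{lipics-v2021}
\title{An Almost-Linear Time Algorithm for Shortest Paths in Unweighted Ball Graphs}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Computational geometry}
\keywords{ball graphs, shortest paths, lines in space, diameter, Hopcroft's problem}
\nolinenumbers
\hideLIPIcs
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\maketitle

\begin{abstract}
The ball graph of a set of $n$ balls in $\bbR^3$, of arbitrary radii, joins two balls whenever they intersect. We study how to find paths with the fewest edges from one ball to all others. The planar version of this problem takes $\Theta(n\log n)$ time, whereas the known methods in three dimensions need about $n^{4/3}$ time. For centers and radii given by integers of absolute value at most $U$, we give a deterministic $O(nU^{\eps})$ time algorithm, for every $\eps>0$. This is $O(n^{1+\eps})$ for inputs with $O(\log n)$-bit numbers. In $\bbR^4$, we show that even connectivity of congruent balls is as hard as Hopcroft's problem. Our technique also gives $O(nU^{\eps})$ time algorithms for two classical problems whose exponent has been $4/3$ since the 1990s: the towering problem for lines in $\bbR^3$ and the diameter of a point set in $\bbR^4$.
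\end{abstract}

\section{Introduction}
\label{sec:intro}
Consider a set $S$ of $n$ distinct closed balls in $\bbR^3$, with no restriction on their radii. The \emph{ball graph} $G(S)$ has a vertex for each ball and an edge for each intersecting pair. In the single-source shortest path (SSSP) problem we are given a ball $s\in S$, and we want a path with the fewest edges from $s$ to every ball reachable from it.

In the plane the problem is settled. Cabello and Jej\v{c}i\v{c}~\cite{CJ} solved it in $O(n\log n)$ time for congruent disks, and Klost~\cite{Klost} in $O(n\log^2 n)$ time for arbitrary disks. Brewer and Wang~\cite{BW}, and independently de Berg and Cabello~\cite{BC}, then reached the optimal bound $O(n\log n)$ for arbitrary disks. The algorithm of~\cite{BW} relies on the linear size of the additively weighted Voronoi diagram. In $\bbR^3$ this diagram can have quadratic size. The standard substitute is to lift the balls to points and halfspaces in $\bbR^5$ and use dynamic halfspace range searching~\cite{AM}, which gives $O(n^{4/3+\eps})$ time. We know of no better published bound, even for polynomially bounded integer input.

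There is a reason to suspect that $4/3$ is the right exponent. \emph{Hopcroft's problem} asks whether any of $n$ points in the plane lies on any of $n$ lines. It can be solved in $O(n^{4/3})$ time~\cite{CZ}, and it needs $\Omega(n^{4/3})$ time in the model of partitioning algorithms~\cite{Er96}. Erickson~\cite{Er95} reduced it to halfspace emptiness in $\bbR^5$, which is the problem that the lifting produces.

We show that ball graphs in $\bbR^3$ avoid this barrier. If all coordinates and radii are integers of absolute value at most $U$, our deterministic algorithm solves the SSSP problem exactly in $O(nU^{\eps})$ time, for every fixed $\eps>0$. For $U=n^{O(1)}$, the time is thus $O(n^{1+\eps})$ for every $\eps>0$. We also show that the barrier does apply in $\bbR^4$, already for congruent balls.

The lifted balls lie on two quadrics that are dual to each other. Our main technical result is that halfspace emptiness in $\bbR^5$ is easy for such inputs, and more generally for two quadrics that satisfy a sign condition. The algorithm covers the undecided pairs by subproblems in which one side is very flat, stretches each subproblem by a linear map, and recurses. Most of the work is in proving that a cheap cover always exists.

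The result has two limitations. It depends on the precision of the input, so it gives no new bound for the real RAM. Also, the constant factor depends on $\eps$ through a compactness argument, and we have no explicit estimate for it.

\subparagraph{Related work.}
The planar results have recently been extended to pseudodisks~\cite{BJL} and geodesic disks~\cite{BW2}; see~\cite{AOX,Wang} for edge-weighted disk graphs. Katz and Sharir~\cite{KS} studied shortest paths among congruent balls in $\bbR^3$ by range searching.

Our technique applies to two other problems. The \emph{line towering problem} asks whether each of $n$ red lines in $\bbR^3$ passes above each of $n$ blue lines. Chazelle, Edelsbrunner, Guibas, Sharir, and Stolfi~\cite{CEGSS} solved it in $O(n^{4/3+\eps})$ time, and Chan and Zheng~\cite{CZ} in $O(n^{4/3})$ time. The \emph{diameter} of $n$ points can be found in $O(n\log n)$ expected time in $\bbR^3$~\cite{CS}, but the known exponent in $\bbR^4$ is $4/3$~\cite{AMS}. We solve both problems in $O(nU^{\eps})$ time.

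Several of our ingredients are borrowed. Organizing a breadth-first search around cliques of a grid follows~\cite{CSk,Klost,BC}. The quadrics are the classical ones of Lie and Klein; see~\cite{Cecil,CEGSS}. Making a point set fat before rounding it to a grid is standard for coresets~\cite{AHV}. Turning the absence of a cheap cover into a measure is the idea behind Frostman's lemma~\cite{Mattila}, and counting the scales at which a measure branches is common in fractal geometry~\cite{HS}. Our hardness proof builds on Erickson's idea of squaring the incidence equation~\cite{Er95}.

Section~\ref{sec:pre} defines the subproblem that we solve, and Section~\ref{sec:algo} gives the algorithm. Section~\ref{sec:cover} proves the covering lemma on which it depends. Section~\ref{sec:results} states the results and their extensions.

\section{Preliminaries}
\label{sec:pre}
We work on a word RAM with words of $\Omega(\log(nU))$ bits, where $U\ge2$. Input objects are distinct, so $\log n=O(\log U)$. We write $S_i$ for the set of balls at distance exactly $i$ from $s$ in $G(S)$.

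Let $P$ be a set of \emph{red} vectors and $Q$ a set of \emph{blue} vectors in $\bbR^6$. A vector $p\in P$ is a \emph{partner} of $q\in Q$ if $p\cdot q\le0$. The \emph{partner problem} is to find a partner for every blue vector that has one.

We call $(P,Q)$ \emph{admissible} if there are nonzero symmetric matrices $R,R'$ and a real number $\lambda$ such that $E=RR'-\lambda I$ is singular and, for all $p,p'\in P$ and $q,q'\in Q$,
\begin{equation}\label{eq:adm}
p^TRp=0,\qquad q^TR'q=0,\qquad (p^TEq)\,(p^TRp')\,(q^TR'q')\le0 .
\end{equation}
If $R'=R^{-1}$, we can take $\lambda=1$ and $E=0$, and the inequality holds automatically.

\begin{observation}\label{obs:inv}
Admissibility is preserved by taking subsets, by multiplying individual vectors by positive numbers, by replacing $(P,Q)$ with $(TP,\,cT^{-T}Q)$ for an invertible matrix $T$ and $c>0$, and by Hausdorff limits of compact pairs.
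\end{observation}
\begin{proof}
The first two claims are immediate. For the third, use $T^{-T}RT^{-1}$ and $TR'T^T$; then $E$ becomes $T^{-T}ET^T$. For the fourth, scale $R$ and $R'$ to have norm one. The number $\lambda$ is then bounded, since it is an eigenvalue of $RR'$. Pass to a subsequence on which $R$, $R'$, and $\lambda$ converge.
\end{proof}

\begin{observation}\label{obs:balls}
Given red and blue balls in $\bbR^3$, finding for each blue ball a red ball that meets it, if there is one, is an admissible partner problem with integer coordinates of size $O(U^2)$.
\end{observation}
\begin{proof}
Put $\phi(c,r)=(1,c,r,|c|^2-r^2)\in\bbR^6$. Let $R$ have entries $R_{16}=R_{61}=1$, $R_{22}=R_{33}=R_{44}=-2$, $R_{55}=2$, and zeros elsewhere. Then $\phi(c,r)^TR\,\phi(c',r')=|c-c'|^2-(r-r')^2$. Map a red ball with center $c$ and radius $r$ to $p=\phi(c,r)$, and a blue ball with center $c'$ and radius $r'$ to $q=R\,\phi(c',-r')$. We get $p\cdot q=|c-c'|^2-(r+r')^2$ and $p^TRp=q^TR^{-1}q=0$.
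\end{proof}

The \emph{thickness} of a bounded set $A\subseteq\bbR^a$ is $w(A)=\min_{|\ell|=1}\sup_{p\in A}|\ell\cdot p|$. It measures how close $A$ is to a hyperplane through the origin. We write $w(A,B)=\min\{w(A),w(B)\}$.

\section{The algorithm}
\label{sec:algo}
We reduce the SSSP problem to partner problems and solve each of those recursively. Fix a small constant $\gamma\in(0,1]$. The algorithm uses absolute constants $c_0$ and $c_1$, and two constants $\eta$ and $L$ that depend on $\gamma$. All four are specified below.

\subsection{Algorithm description}

\subparagraph{The search.}
A ball has \emph{class} $j$ if its radius lies in $[2^j,2^{j+1})$. A \emph{cluster} consists of the balls of one class $j$ whose centers lie in one cube of the grid of side $2^j$. For a nonempty cluster $K$ of class $j$, let $Z(K)$ be the set of balls of class at most $j$ whose centers lie in the $9\times9\times9$ block of cubes around the cube of $K$. Let $N(K)$ be the set of balls of $Z(K)$ that meet a ball of $K$. We compute each $N(K)$ by solving one partner problem.

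We start with $S_0=\{s\}$. To compute $S_i$, we visit every cluster $K$ for which $N(K)$ meets $S_{i-1}$. We solve the partner problem with red set $N(K)\cap S_{i-1}$ and blue set $N(K)\setminus(S_0\cup\dots\cup S_{i-1})$. Each blue ball that receives a partner enters $S_i$, with that partner as its predecessor. The search ends at the first empty level.

\subparagraph{The splitting step.}
Let $(P,Q)$ be an admissible pair of finite nonempty subsets of $\bbZ^6$. Its \emph{size} is $|P|+|Q|$. The following step assigns partners to some blue vectors and creates a constant number of weighted subproblems.

\begin{enumerate}
\item Choose a basis of $\spn P$ by repeatedly taking a vector of $P$ farthest from the span of those already taken. Let $\bar p\in\bbR^a$ be the coordinate vector of $p\in P$ in this basis. Define $\bar q\in\bbR^b$ for $q\in Q$ in the same way. The greedy choice gives $|\bar p_i|\le1+\sum_{j>i}|\bar p_j|$, so all coordinates have absolute value at most $32$.

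\item If the two bases are orthogonal to each other, give every blue vector an arbitrary red partner and stop. Otherwise, up to a common positive factor, $p\cdot q$ equals $f(p,q)=\bar p^{\,T}M\bar q$ for a matrix $M$ whose largest entry in absolute value is $\pm1$.

\item Divide $\bbR^a$ and $\bbR^b$ into grid cubes of side $\eta$, and pick a representative in each occupied cube. Replacing $p$ and $q$ by their representatives changes $f(p,q)$ by at most $c_0\eta$, for an absolute constant $c_0$. Whenever two representatives have $f(p,q)<-c_0\eta$, give the partner $p$ to all blue vectors in the cube of $q$, and discard that cube. Call a pair of remaining cubes \emph{undecided} if their representatives have $|f(p,q)|\le c_0\eta$.

\item Let $A$ range over the nonempty unions of occupied red cubes, and $B$ over the nonempty unions of remaining blue cubes. Let $P_A$ and $Q_B$ be the sets of input vectors in them. Define the \emph{discount} $\theta(A,B)$ to be a fixed rational number between $(c_1w(A,B))^\gamma$ and twice that value. Find weights $x(A,B)\ge0$ that minimize
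\begin{equation}\label{eq:lp}
\sum_{A,B}x(A,B)\,\theta(A,B)\,\bigl(|P_A|+|Q_B|\bigr),
\end{equation}
subject to each undecided pair of cubes lying in products $A\times B$ of total weight at least~$1$. The pairs $(P_A,Q_B)$ of positive weight are the \emph{children} of $(P,Q)$.
\end{enumerate}

We choose $\eta$ by the following lemma, whose proof is deferred to Section~\ref{sec:cover}.

\begin{lemma}[Covering lemma]\label{lem:cover}
For every $\gamma\in(0,1]$ there is a rational $\eta\in(0,1)$ such that, for every admissible input to the splitting step, the minimum of~\eqref{eq:lp} is at most $(|P|+|Q|)/2$.
\end{lemma}

\subparagraph{A round.}
The children cover the undecided pairs only fractionally. To obtain an integral cover, we apply the splitting step to $(P,Q)$, then to all its children, and so on, for $L$ generations. We call the descendants of generation $L$ the \emph{leaves}. The weight of a leaf is the product of the weights on its path from the root, and its discount is the product of the discounts. Its \emph{price} is its size times its discount.

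Two vectors of one color have the same \emph{type} if they belong to the same leaves. A pair of a red type and a blue type is \emph{required} if the leaves containing both have total weight at least $1$. We run the greedy algorithm for weighted set cover, with prices as costs, to select leaves that cover all required pairs. This completes the round. We then solve the selected leaves recursively.

\subsection{Algorithm implementation and time analysis}
Suppose that the vectors of the partner problem have coordinates of absolute value at most $U$. Each splitting step starts from the original integer vectors, so all numbers have $O(\log(nU))$ bits. The linear program has constant size, and the discounts come from a fixed finite table. Hence a splitting step, and therefore also a round, takes time linear in its size.

We measure progress by volume. For a set $P$ of input vectors that spans $a$ dimensions, let $\Delta(P)$ be the largest $a$-dimensional volume of a parallelepiped spanned by $a$ of its vectors, with $\Delta(P)=1$ if $a=0$. Integrality gives $1\le\Delta(P)\le(3U)^6$. Put $H=(3U)^6/\eta$ and $\Psi(P)=\Delta(P)H^a$. Then $1\le\Psi(P)=O(U^{42})$, and $\Psi$ does not increase when we pass to a subset.

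\begin{observation}\label{obs:vol}
There is an absolute constant $c_1\ge2$ such that $\Psi(P_A)\le c_1w(A)\Psi(P)$ and $\Psi(Q_B)\le c_1w(B)\Psi(Q)$ in every splitting step.
\end{observation}
\begin{proof}
Any $a$ points of $A$ have bounded norm and lie within distance $w(A)$ of one hyperplane through the origin. Their determinant is therefore $O(w(A))$. If $P_A$ spans $a$ dimensions, this gives $\Delta(P_A)=O(w(A)\Delta(P))$. Otherwise $\Psi(P_A)\le(3U)^6H^{a-1}\le\eta\Psi(P)$, and $\eta\le2w(A)$ because $A$ contains a cube of side $\eta$. The blue case is the same.
\end{proof}

Consider a round of size $m$. By Lemma~\ref{lem:cover}, the sum of weight times price over all leaves is at most $2^{-L}m$. The leaf weights thus form a fractional cover of the required pairs of at most this cost.

Within a splitting step, membership in the children is determined by the position of a vector relative to a constant number of hyperplanes of $\bbR^6$. A round has $2^{O(L)}$ splitting steps, and an arrangement of $h$ hyperplanes in $\bbR^6$ has $O(h^6)$ faces. So there are $2^{O(L)}$ types, where the hidden constant depends on $\eta$ but not on $L$. Greedy set cover on $t$ elements costs at most $1+\ln t$ times the fractional optimum~\cite{Chvatal}. The selected leaves therefore have total price $O(L)\,2^{-L}m$. We fix $L$ so that this is at most $m/2$.

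Define the \emph{potential} of $(P,Q)$ as $(|P|+|Q|)\,(\Psi(P)\Psi(Q))^\gamma$. By Observation~\ref{obs:vol}, passing to a leaf multiplies $(\Psi(P)\Psi(Q))^\gamma$ by at most the discount of the leaf. Hence the total potential of the selected leaves is at most half that of $(P,Q)$. The potential is at least the size, so the recursion terminates, and its total time is proportional to the initial potential. The partner problem is thus solved in $O((|P|+|Q|)\,U^{84\gamma})$ time.

We now turn to the search. Each ball lies in $O(\log U)$ sets $Z(K)$, and we find these memberships by sorting. Each cluster is a clique, so any two balls of $N(K)$ are at distance at most $3$ in $G(S)$. Hence $N(K)$ meets at most four levels, and $K$ causes at most five partner problems, each of size $O(|Z(K)|)$. By Observation~\ref{obs:balls}, the whole algorithm takes $nU^{O(\gamma)}\log^{O(1)}U$ time. This is $O(nU^\eps)$ if $\gamma$ is small enough.

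\subsection{Algorithm correctness}
Every partner assigned in a splitting step is a true partner. Conversely, suppose that $p\cdot q\le0$ and that $q$ receives no partner during a round whose input contains $p$ and $q$. In each splitting step that contains both vectors, their cubes form an undecided pair. So the children containing both have total weight at least $1$. By induction on the generation, the same holds for the leaves. The types of $p$ and $q$ therefore form a required pair, and some selected leaf contains both vectors. Since the recursion terminates, $q$ eventually receives a partner.

For the search, take any edge of $G(S)$, and let $K$ be the cluster of an endpoint with the larger radius. If $K$ has class $j$, the two centers are at distance less than $4\cdot2^j$. So both endpoints lie in $N(K)$. Thus every unvisited neighbor of $S_{i-1}$ is found when $S_i$ is computed, and the levels are correct by induction on $i$.

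\section{Proof of the covering lemma}
\label{sec:cover}
An \emph{obstruction} in $\bbR^d$ consists of compact sets $P,Q\subseteq\bbR^d$, finite Borel measures $\mu$ on $P$ and $\nu$ on $Q$, and a Borel probability measure $\pi$ on $P\times Q$, with three properties. First, $p\cdot q\ge0$ for all $p\in P$ and $q\in Q$. Second, $p\cdot q=0$ for $\pi$-almost all $(p,q)$. Third,
\begin{equation}\label{eq:frost}
\pi(A\times B)\le\bigl(\mu(A)+\nu(B)\bigr)\,w(A,B)^\gamma
\end{equation}
for all nonempty Borel sets $A\subseteq P$ and $B\subseteq Q$.

Constant factors in~\eqref{eq:frost} can be absorbed into $\mu$ and $\nu$. So conditioning $\pi$ on a set of positive measure gives another obstruction; we call this \emph{restricting} it. Inequality~\eqref{eq:frost} also survives if we push the measures of one color forward by a map $p\mapsto\alpha(p)Tp$, where $T$ is linear and surjective and $\alpha$ lies between two positive constants. Indeed, the preimage of a set $A$ under such a map has thickness $O(w(A))$.

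We first show that a failure of Lemma~\ref{lem:cover} produces an obstruction. We then prove that obstructions with $d\le6$ are very rigid, and finally that none is admissible.

\subsection{Passing to a limit}

\begin{lemma}\label{lem:limit}
If Lemma~\ref{lem:cover} fails for $\gamma$, then there is an obstruction with $d\le5$, or an obstruction with $d=6$ whose pair $(P,Q)$ is admissible.
\end{lemma}
\begin{proof}
Take a counterexample of size $m_i$ for each $\eta=2^{-i}$. Let $P_i$ and $Q_i$ be the coordinate vectors of its red vectors and of its remaining blue vectors, and let $M_i$ be its matrix. Then $p^TM_iq\ge-2c_0\eta$ on $P_i\times Q_i$. Let $\mu_i$ and $\nu_i$ give mass $2c_1/m_i$ to each point of $P_i$ and $Q_i$, respectively.

Linear programming duality gives a measure $\pi_i$ of mass $1/2$ on the pairs of representatives of undecided pairs of cubes. It satisfies $\pi_i(A\times B)\le(\mu_i(A)+\nu_i(B))\,w(A,B)^\gamma$ for all the unions of cubes $A,B$ in the program.

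Pass to a subsequence on which the dimensions $a,b$ are constant, $M_i\to M\ne0$, the sets converge to $P,Q$ in the Hausdorff metric, and the measures converge weakly to $\mu,\nu,\pi$. Then $p^TMq\ge0$ on $P\times Q$, with equality on the support of $\pi$.

Let $A\subseteq P$ and $B\subseteq Q$ be compact. Apply the inequality for $\pi_i$ to the cubes that meet the open $\rho$-neighborhoods of $A$ and $B$. For large $i$ these cubes lie in the closed $2\rho$-neighborhoods $A'$ and $B'$. The portmanteau theorem gives
\[\pi(A\times B)\le\bigl(\mu(A')+\nu(B')\bigr)\bigl(w(A,B)+2\rho\bigr)^\gamma.\]
Letting $\rho\to0$ proves~\eqref{eq:frost} for compact sets, and inner regularity extends it to Borel sets. We double all three measures to make $\pi$ a probability measure.

Let $d$ be the rank of $M$. Write $M=T_1^TT_2$, where $T_1$ and $T_2$ map onto $\bbR^d$, and push forward by $T_1$ and $T_2$. This gives an obstruction in $\bbR^d$. If $d=6$, take $T_1=I$ and $T_2=M$. By Observation~\ref{obs:inv}, the pairs $(P_i,M_iQ_i)$ are admissible, and so is their limit $(P,MQ)$.
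\end{proof}

\subsection{The structure of an obstruction}
Fix an obstruction with $d\le6$. ``Almost all'' refers to $\pi$ and its marginals unless we name another measure. We use the standard theorems on disintegration and measurable selection, and Lusin's theorem~\cite{Kechris}, discarding null sets where needed. Let $\pi_p$ be the conditional law of the blue vector given $p$, and $\pi_q$ that of the red vector given $q$. Every statement in this subsection also holds with the colors exchanged.

A proper linear subspace has thickness zero. So by~\eqref{eq:frost}, almost all $p$ and $q$ lie outside any fixed proper subspace, and in particular are nonzero. Hence $d\ge2$. We can restrict to $e\cdot p\ge c$ and $e'\cdot q\ge c$ for suitable unit vectors $e,e'$ and $c>0$. After rescaling the vectors, $P$ lies in the affine hyperplane $e\cdot p=1$ and $Q$ in the affine hyperplane $e'\cdot q=1$. These changes preserve admissibility. Define
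\[
V_q=\spn(\supp\pi_q),\qquad W_p=\spn(\supp\pi_p),
\]
\[
K_q=\conv(\supp\pi_q),\qquad K_p=\conv(\supp\pi_p).
\]

Let $k$ and $l$ be the essential suprema of $\dim V_q$ and $\dim W_p$. Restricting can only shrink these subspaces, and we choose a restriction that minimizes $k+l$. Then, for almost all $q$,
\begin{equation}\label{eq:min}
\dim V_q=k,\quad\text{and $\pi_q$ vanishes on every proper subspace of $V_q$.}
\end{equation}
Otherwise, for a set of $q$ of positive measure, we could select a subspace of dimension less than $k$ with positive $\pi_q$-measure. Restricting to these subspaces would decrease $k$. The analogous statement holds for $W_p$. Consequently, further restrictions change neither $V_q$ nor $W_p$, up to null sets.

Our first lemma says that $p$ cannot predict a proper subspace through $q$ that is determined by $q$. We identify a subspace with its orthogonal projection matrix. Given a map $g$ from $Q$ to subspaces, a \emph{$j$-class} of $g$ is the preimage of a dyadic cube of side $2^{-j}$ in $\bbR^{d\times d}$. A $j$-class is \emph{light} for $p$ if its $\pi_p$-measure is at most $2^{-\gamma j/2}$.

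\begin{lemma}\label{lem:spread}
Let $g$ be a Borel map that assigns to each $q\in Q$ a proper subspace containing $q$. For almost all $(p,q)$, the $j$-class of $q$ is light for $p$ for all large $j$. In particular, $g(q)$ cannot agree with a Borel function of $p$ on a set of positive measure.
\end{lemma}
\begin{proof}
Each $j$-class $B$ has thickness $O(2^{-j})$. Let $A_B$ be the set of $p$ for which $B$ is not light. Each $p$ lies in at most $2^{\gamma j/2}$ of these sets. By~\eqref{eq:frost},
\[\sum_B\pi(A_B\times B)=O(2^{-\gamma j})\bigl(2^{\gamma j/2}\mu(P)+\nu(Q)\bigr)=O(2^{-\gamma j/2}).\]
The first claim follows from the Borel--Cantelli lemma. For the second, almost every pair with $g(q)=h(p)$ has $\pi_p(g^{-1}(h(p)))>0$. The $j$-class of such a $q$ is not light for large $j$.
\end{proof}

\begin{lemma}\label{lem:boundary}
For almost all $(p,q)$, the point $p$ lies on the relative boundary of $K_q$. Moreover, $k\ge3$ and $d\ge4$.
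\end{lemma}
\begin{proof}
Suppose that $p$ lies in the relative interior of $K_q$. Then the smallest face of $\conv P$ containing $p$ is also the smallest face containing $K_q$. The linear span of this face is thus determined by $p$ alone, and also by $q$ alone. It contains $p$, and it is proper because $q^\perp\cap\conv P$ is a face containing $p$. By Lemma~\ref{lem:spread}, this event has measure zero.

If $k=1$, then $K_q$ is a point, which is its own relative interior. If $k=2$, then $K_q$ is a segment whose endpoints have $\pi_q$-measure zero by~\eqref{eq:min}. So $k\ge3$. Since $V_q\subseteq q^\perp$, we get $d\ge4$.
\end{proof}

For the next two lemmas, let $L_q$ be a Borel family of subspaces with
\begin{equation}\label{eq:L}
q\in L_q\subseteq V_q^\perp\qquad\text{and}\qquad\dim L_q\le2.
\end{equation}
The subspace $L_q$ meets the affine hyperplane of $Q$ in the point $q$ or in a line through $q$. For $x$ in that hyperplane, write
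\[x=q+\tau_q(x)\,t_q+u_q(x),\]
where $t_q$ is a unit direction of the line and $u_q(x)\perp t_q$. In the case of a point, set $t_q=0$ and $\tau_q=0$. The map $u_q$ is affine and vanishes at $q$. For $\rho\in(0,1]$, call an integer $h\ge0$ \emph{occupied} for $(p,q,\rho)$ if some $x\in\supp\pi_p$ has
\[|x-q|\le\rho\qquad\text{and}\qquad2^{-h-1}<|u_q(x)|\le2^{-h}.\]

\begin{lemma}\label{lem:scales}
There is $\beta>0$, depending only on $\gamma$, with the following property. For every $\rho\in(0,1]$, almost all $(p,q)$, and all large $j$, at least $\beta j$ of the integers $0,\dots,2j-1$ are occupied.
\end{lemma}
\begin{proof}
The idea is that if few integers are occupied, then either $q$ or $L_q$ has a short description given $p$. Apply Lemma~\ref{lem:spread} to the maps $q\mapsto\spn\{q\}$ and $q\mapsto L_q$. Fix $p$ such that both conclusions hold for $\pi_p$-almost all $q$. Partition $\supp\pi_p$ into finitely many Borel sets of diameter at most $\rho$, and let $X$ be one of them.

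The affine maps under consideration form a vector space of dimension at most $36$. For a nonempty set $Y\subseteq X$, equip this space with the seminorm $\sup_Y|u|$. Its ball of radius $2^{-h}$ is covered by $C=9^{36}$ balls of radius $2^{-h-2}$. Fix the centers of such a cover for each $Y$ and $h$.

For $q\in X$, we define sets $X=Y_0\supseteq Y_1\supseteq\cdots$ such that $q\in Y_h$ and $|u_q|\le2^{-h}$ on $Y_h$. If $h$ is not occupied, let $Y_{h+1}=Y_h$. If $h$ is occupied, choose one of the $C$ centers $\tilde u$ with $|\tilde u-u_q|\le2^{-h-2}$ on $Y_h$, and let
\[Y_{h+1}=\{y\in Y_h:|\tilde u(y)|\le2^{-h-2}\}.\]
Both properties are preserved in either case.

Call $q$ \emph{$j$-bad} if fewer than $\beta j$ of the integers $0,\dots,2j-1$ are occupied. The set $Y_{2j}$ is determined by the occupied integers and the chosen centers. So the $j$-bad points of $X$ produce at most $\sum_{i\le\beta j}\binom{2j}{i}C^i\le2^{\gamma j/4}$ different sets $Y_{2j}$, if $\beta$ is small enough.

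Consider one such set $Y$. If its diameter is at most $2^{-j}$, all points $q$ that produce it lie in $O(1)$ $j$-classes of the first map. Otherwise, fix two points of $Y$ more than $2^{-j}$ apart. For each $q$ that produces $Y$, the subspace $L_q$ corresponds to a line passing within $2^{-2j}$ of both points. Hence $L_q$ is within $O(2^{-j})$ of their span, and all these $q$ lie in $O(1)$ $j$-classes of the second map.

The $j$-bad points are therefore covered by $O(2^{\gamma j/4})$ classes. The light ones among them have total $\pi_p$-measure $O(2^{-\gamma j/4})$. For $\pi_p$-almost all $q$, both $j$-classes of $q$ are light for all large $j$. By the Borel--Cantelli lemma, $\pi_p$-almost every $q$ is $j$-bad for only finitely many $j$.
\end{proof}

The following lemma is the core of the proof. Lemma~\ref{lem:scales} forces many red neighbors of $q$ to have blue neighbors at a common distance from $L_q$. Nonnegativity then makes them all nearly orthogonal to one direction.

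\begin{lemma}\label{lem:key}
With positive probability, $(W_p+L_q)\cap V_q^\perp$ contains a vector outside $L_q$.
\end{lemma}
\begin{proof}
By Lusin's theorem, we can restrict to a compact set of blue vectors on which $x\mapsto\pi_x$ is weakly continuous and $\supp\pi_x\subseteq P\cap x^\perp$. We rename this set $Q$. Continuity implies that if $x\to q$ in $Q$ and $p\in\supp\pi_q$, then there are points $\tilde p\in\supp\pi_x$ with $\tilde p\to p$.

Apply Lemma~\ref{lem:scales} to this restriction, with $\rho=1/i$ for $i=1,2,\ldots$. Fix $q$ such that these conclusions, and the inclusion $\supp\pi_p\subseteq Q\cap p^\perp$, hold for $\pi_q$-almost all $p$. Assume also that~\eqref{eq:min} holds. Almost every $q$ qualifies. We drop the subscript $q$ from $t$, $\tau$, and $u$.

For each $i$, Fatou's lemma gives an integer $h_i$ that is occupied for $(p,q,1/i)$ with $\pi_q$-probability at least $\beta/4$. Splitting by the sign of $\tau$, we obtain a set $A_i$ with $\pi_q(A_i)\ge\beta/8$, and a measurable choice of points $x_i(p)\in\supp\pi_p$ for $p\in A_i$, such that
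\[|x_i(p)-q|\le1/i,\qquad 2^{-h_i-1}<|u(x_i(p))|\le2^{-h_i},\]
and the numbers $\tau(x_i(p))$ are all nonnegative or all nonpositive.

Draw $p_0,p_1,\dots,p_k$ independently from $\pi_q$. Almost surely they lie in $\supp\pi_q$, and $p_1,\dots,p_k$ span $V_q$ by~\eqref{eq:min}. Let $G_i$ be the event that all $k+1$ vectors lie in $A_i$ and that $p_0$ minimizes $|\tau(x_i(\cdot))|$ among them. By symmetry, $G_i$ has probability at least $(\beta/8)^{k+1}/(k+1)$. So with positive probability, infinitely many of the events $G_i$ occur. Fix such an outcome, and let $i\to\infty$ along those indices.

Fix $m\in\{1,\dots,k\}$, and write $x=x_i(p_0)$ and $y=x_i(p_m)$. There is $\alpha\in[0,1]$ with $\tau(x)=\alpha\tau(y)$. Put
\[z=x-(1-\alpha)q-\alpha y=u(x)-\alpha u(y).\]
Then $|z|\le3|u(x)|$. Choose $\tilde p\in\supp\pi_x$ with $\tilde p\to p_m$. We have
\[
0\overset{(a)}{\le}p_m\cdot x\overset{(b)}{=}p_m\cdot z\overset{(c)}{\le}(p_m-\tilde p)\cdot z\le3\,|p_m-\tilde p|\,|u(x)|.
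\]
Here (a) is nonnegativity on $P\times Q$, and (b) uses $p_m\cdot q=p_m\cdot y=0$. For (c), note that $\tilde p\cdot x=0$, $\tilde p\cdot q\ge0$, and $\tilde p\cdot y\ge0$, so $\tilde p\cdot z\le0$.

Since $p_m\perp L_q$, we also have $p_m\cdot x=p_m\cdot u(x)$. Let $v$ be a limit point of the unit vectors $u(x)/|u(x)|$, which do not depend on $m$. Then $p_m\cdot v=0$ for $m=1,\dots,k$, so $v\in V_q^\perp$. Each $u(x)=x-q-\tau(x)t$ lies in $W_{p_0}+L_q$, and hence so does $v$. Finally, $v$ is a unit vector orthogonal to $e'$ and to $t$, so $v\notin L_q$.
\end{proof}

\begin{lemma}\label{lem:planes}
We have $d=6$ and $k=l=3$. For almost all $(p,q)$, the planar convex set $K_p$ has a unique supporting line at $q$, and the span $T(p,q)$ of this line equals $W_p\cap V_q^\perp$.
\end{lemma}
\begin{proof}
If $k\ge d-2$, then $L_q=V_q^\perp$ satisfies~\eqref{eq:L}, and this contradicts Lemma~\ref{lem:key}. Together with Lemma~\ref{lem:boundary}, we get $3\le k\le d-3\le3$. The same holds for $l$.

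So $K_p$ is two-dimensional. By Lemma~\ref{lem:boundary}, $\pi_p$ is supported on its boundary, and by~\eqref{eq:min}, $\pi_p$ vanishes on points and lines. A planar convex set has countably many corners, so the supporting line at $q$ is almost surely unique.

Every $p'\in\supp\pi_q$ defines a linear function that is nonnegative on $K_p$ and zero at $q$. It must therefore vanish on the supporting line. Hence $T(p,q)\subseteq W_p\cap V_q^\perp$. If the inclusion is strict, then $W_p=V_q^\perp$ by dimension. This has probability zero by Lemma~\ref{lem:spread}, applied to $g(q)=V_q^\perp$.
\end{proof}

\subsection{Excluding admissible obstructions}
By Lemmas~\ref{lem:limit} and~\ref{lem:planes}, it remains to rule out an obstruction in $\bbR^6$ whose pair $(P,Q)$ is admissible. Let $R$, $R'$, $\lambda$, and $E$ be as in~\eqref{eq:adm}.

\subparagraph{Proving $\boldsymbol{R'q\in V_q}$ and $\boldsymbol{Rp\in W_p}$.}
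Since $\pi_p$ has no atoms, $q$ is a limit of other points $x\in\supp\pi_p$. These points lie on the boundary of $K_p$, so the lines through $q$ and $x$ converge to the unique supporting line at $q$. Moreover,
\[0=x^TR'x=2\,(R'q)\cdot(x-q)+O(|x-q|^2)\qquad\text{and}\qquad(R'q)\cdot q=0.\]
Hence $R'q\perp T(p,q)$ for almost all $(p,q)$.

Suppose that $R'q\notin V_q$ with positive probability, and restrict to this event. The subspace $L_q=V_q^\perp\cap(R'q)^\perp$ is two-dimensional and satisfies~\eqref{eq:L}. It contains $T(p,q)$, so $L_q=T(p,q)\subseteq W_p$. Lemma~\ref{lem:planes} now gives $(W_p+L_q)\cap V_q^\perp=L_q$ almost surely, contradicting Lemma~\ref{lem:key}. Thus $R'q\in V_q$ almost surely, and symmetrically $Rp\in W_p$.

\subparagraph{Proving $\boldsymbol{Rp\perp V_q}$ or $\boldsymbol{R'q\perp W_p}$.}
The dot product on $V_q\times W_p$ has rank at most one, because the two-dimensional subspace $T(p,q)$ of $W_p$ is orthogonal to $V_q$. Take any $p'\in\supp\pi_q$ and $q'\in\supp\pi_p$. The vectors $p'$ and $R'q$ lie in $V_q$, and the vectors $q'$ and $Rp$ lie in $W_p$. Their $2\times2$ matrix of dot products is therefore singular:
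\[
(p^TRp')\,(q^TR'q')=(p'\cdot q')\,(p^TRR'q)=(p'\cdot q')\,(p^TEq),
\]
where the last step uses $p\cdot q=0$. Multiplying by the left-hand side and applying~\eqref{eq:adm} gives
\[
\bigl((p^TRp')(q^TR'q')\bigr)^2=(p'\cdot q')\,(p^TEq)(p^TRp')(q^TR'q')\le0.
\]
So $(p^TRp')(q^TR'q')=0$ for all such $p'$ and $q'$. This means that $Rp\perp V_q$ or $R'q\perp W_p$.

\subparagraph{The contradiction.}
By symmetry, assume that $Rp\perp V_q$ with positive probability. On this event, $Rp\in W_p\cap V_q^\perp=T(p,q)$. The kernel of $R$ is a proper subspace, so $Rp\ne0$ almost surely.

Fix $p$, and view $Rp$ as a point of the projective plane of $W_p$. At most two supporting lines of $K_p$ pass through this point and touch $K_p$ somewhere else. These lines, and the point itself, have $\pi_p$-measure zero. Hence $Rp\in T(p,q)$ has probability zero. This contradiction proves Lemma~\ref{lem:cover}.

\section{Results and extensions}
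\label{sec:results}
Sections~\ref{sec:algo} and~\ref{sec:cover} establish the following two theorems, for every fixed $\eps>0$.

\begin{theorem}\label{thm:partner}
The partner problem for an admissible pair of subsets of $\{-U,\dots,U\}^6$ of total size $n$ can be solved deterministically in $O(nU^\eps)$ time.
\end{theorem}

\begin{theorem}\label{thm:main}
Let $S$ be a set of $n$ balls in $\bbR^3$ with centers in $\{-U,\dots,U\}^3$ and radii in $\{1,\dots,U\}$. A shortest path tree of $G(S)$ from any source can be computed deterministically in $O(nU^\eps)$ time.
\end{theorem}

\subparagraph{Extension to lines in space.}
Suppose that each line is given by two points of $\{-U,\dots,U\}^3$. So that ``above'' is defined, assume that no line is vertical and that no red line and blue line have parallel $xy$-projections.

\begin{theorem}
The towering problem for $n$ such lines can be solved deterministically in $O(nU^\eps)$ time.
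\end{theorem}
\begin{proof}
A line through a point $a$ with direction $v$ has the Pl\"ucker vector $p=(v,a\times v)$. Let $R$ be the matrix that exchanges the two halves of a vector. For two lines, $p^TRp'=(a-a')\cdot(v\times v')$. In particular $p^TRp=0$. Taking $a$ and $a'$ over the crossing point of the projections shows that $p^TRp'$ is the difference in height there, multiplied by the third coordinate of $v\times v'$.

Orient all lines so that their projected directions have angles in $[0,\pi)$, and sort them by angle. Divide and conquer splits the red--blue pairs into complete bipartite groups of total size $O(n\log n)$, in each of which that third coordinate has a fixed sign $\sigma$. Within a group, use the red vectors $p$ and the blue vectors $q=\sigma Rp'$. A red line fails to pass above a blue line exactly when $p\cdot q\le0$. The pair is admissible with $R'=R^{-1}$, so Theorem~\ref{thm:partner} applies.
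\end{proof}

\subparagraph{Extension to the diameter in $\boldsymbol{\bbR^4}$.}
Here the two quadrics are not dual, and we need the inequality in~\eqref{eq:adm}.

\begin{theorem}
A farthest pair among $n$ points of $\{-U,\dots,U\}^4$ can be found deterministically in $O(nU^\eps)$ time.
\end{theorem}
\begin{proof}
By binary search, it suffices to find a pair with $|x-y|^2\ge D$, if one exists, for a given integer $1\le D\le16U^2$. Map each point $x$ to the red vector $p=(1,x,|x|^2)$, and each point $y$ to the blue vector $q=(D-|y|^2,2y,-1)$. Then $p\cdot q=D-|x-y|^2$.

Let $R$ have entries $R_{16}=R_{61}=1$, $R_{22}=\dots=R_{55}=-2$, and zeros elsewhere. Let $R'=R^{-1}+2De_6e_6^T$, where $e_i$ is the $i$-th unit vector. Then $p^TRp'=|x-x'|^2$ and $q^TR'q'=|y-y'|^2$. The matrix $E=RR'-I=2De_1e_6^T$ is singular, and $p^TEq=-2D<0$. So the pair is admissible, and Theorem~\ref{thm:partner} applies.
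\end{proof}

\subparagraph{Ball graphs in $\boldsymbol{\bbR^4}$.}
For red--blue \emph{closest} pairs in $\bbR^4$, the sign of $p^TEq$ is reversed and the last proof fails. The next theorem explains this failure. It shows that an analogue of Theorem~\ref{thm:main} in $\bbR^4$ would solve Hopcroft's problem on polynomially bounded integers in almost-linear time.

\begin{theorem}
Hopcroft's problem for $n$ points and $n$ lines, with integer coordinates and coefficients of absolute value at most $U$, reduces in $O(n\log n)$ time to testing whether the intersection graph of at most $2n$ congruent balls in $\bbR^4$ is connected. The centers and the radius are given by integers of size $U^{O(1)}$.
\end{theorem}
\begin{proof}
Assume that $U$ exceeds a large constant, and handle vertical lines by sorting. Write each point as $(x,A)$, and let each remaining line have slope $y$ and intercept $-B$. These numbers are at most $U$ in absolute value. The quantity $xy-A-B$ is zero for an incidence, and it has absolute value at least $1/U$ otherwise. With $\delta=U^{-5}$, map points and lines to
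\begin{align*}
c&=\Bigl(\delta x,\ \tfrac12\delta^3xA,\ \delta^2A,\ \tfrac12\delta^2x^2+\tfrac18\delta^4(2A^2+x^4)\Bigr),\\
c'&=\Bigl(\tfrac12\delta^3yB,\ \delta y,\ -\tfrac12\delta^2B,\ 1-\tfrac12\delta^2y^2+\tfrac18\delta^4(B^2-y^4)\Bigr),
\end{align*}
respectively, and round all coordinates to multiples of $\delta^6$. Expanding gives
\[|c-c'|^2=1+\tfrac12\delta^4(xy-A-B)^2+O(\delta^6U^6),\]
where $\delta^6U^6=\delta^4/U^4$.

Place a ball of diameter $1+\delta^4/(8U^2)$ at each center. The ball of a point then meets the ball of a line exactly when the two are incident. The balls of the points form a clique, and so do the balls of the lines. Hence the graph is connected if and only if there is an incidence. Scaling by $16\delta^{-6}$ makes the centers and the radius integral.
\end{proof}

\end{document}
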